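\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qv}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Nonlinear Dupire Equation for Robust Pricing and Hedging\\ with Local Time, Variance and Maximum}
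\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the sharp price bounds for options on local time, on realized variance and on the running maximum, over all continuous martingales that fit the call prices of every strike and maturity and whose volatility stays between two given levels. Each bound is attained by one model, which is optimal for all maturities and all convex payoffs at once (monotone payoffs in the case of the maximum). In this model the volatility takes one extreme value when the path statistic is above a threshold, and the other one below it. The bounds satisfy a nonlinear version of Dupire's forward equation, and they are the values of a control problem run backward in time. For the local time we also derive optimal hedging strategies. Finally, when the two volatility levels tend to zero and infinity, the bounds converge to those of the Skorokhod embedding problem with full marginals, which are therefore sharp for continuous models. As an application, we obtain continuous fake Brownian motions with extremal local time.
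\end{abstract}

\section{Introduction}

The Skorokhod embedding problem (SEP) asks for a stopping time at which a Brownian motion has a prescribed law. Several of its solutions are extremal for a functional of the path. This is the case of the Az\'ema--Yor solution for the maximum, of the Root and Rost solutions for the elapsed time, and of the two solutions of Vallois~\cite{V83,V92} for the local time. Since a continuous martingale is a time-changed Brownian motion, such solutions give model-independent price bounds when the call prices of one maturity are known. This method goes back to Hobson~\cite{H98}. It was applied to options on local time by Cox, Hobson and Ob{\l}\'oj~\cite{CHO}, to double no-touch options by Cox and Ob{\l}\'oj~\cite{CO}, and to options on variance by Cox and Wang~\cite{CW}.

Markets quote many maturities, and much of the later work aims at using all of them. For the local time, Claisse, Guo and Henry-Labord\`ere~\cite{CGH} constructed a two-marginal Vallois embedding for a class of symmetric laws. They also studied a full-marginal case in which the Vallois stopping times happen to be ordered, and they left the multi-marginal hedging problem open. For finitely many marginals, the maximum is treated by Henry-Labord\`ere et al.~\cite{HOST} and the Root embedding by Cox, Ob{\l}\'oj and Touzi~\cite{COT}, and Beiglb\"ock, Cox and Huesmann~\cite{BCH} describe the geometry of the multi-marginal versions of the classical solutions, including that of Vallois. The limit of full marginals is studied by K\"allblad, Tan and Touzi~\cite{KTT} and by Richard, Tan and Touzi~\cite{RTT}.

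These results do not give the range of prices produced by the stochastic volatility models that fit a given surface, for two reasons. First, an optimal full-marginal embedding $(\tau_t)$ usually yields a price process $B_{\tau_t}$ with jumps. The one in~\cite{CGH} is a pure jump process, whereas the passage from a payoff to a Brownian functional requires continuous paths. Second, embeddings let the volatility vanish and explode. The classical way to exclude this is the uncertain volatility model of Avellaneda, Levy and Par\'as~\cite{ALP} and Lyons~\cite{L95}, in which the volatility stays between two levels. Its calibrated version has been approached by duality and by numerical optimization, see Avellaneda and Par\'as~\cite{AP} and Tan and Touzi~\cite{TT}. Volatility bounds are not invariant under time change, so the SEP does not apply to it. The local volatility model of Dupire~\cite{D94} is not the answer either, as Beiglb\"ock, Friz and Sturm~\cite{BFS} showed for options on variance. To our knowledge, no solution of the calibrated problem with volatility bounds was known for any of the options above.

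In this paper, we solve this problem. Let $A$ be the local time, a weighted realized variance, or a one- or two-sided running maximum. Consider all continuous martingales with given marginals at all times and with variance rate in $[a,b]$. We prove that two of them are extremal for $A_t$, simultaneously for all $t$. In the first one, among the paths located at a given point, those with the largest values of $A$ have variance rate $b$ and the others have variance rate $a$. In the second one, the order is reversed. The extremal prices are read from the forward equation
\begin{equation}\label{eq:intro}
 \partial_t u=\min\big\{b\,q,\ a\,q+(\Sigma-a)\,p\big\},
\end{equation}
where $p$ is the marginal density, $\Sigma$ is Dupire's local variance, and $q$ is an explicit linear differential expression in $u$. For $a=b$, this reduces to Dupire's equation. We also express the bounds as the value of a single control problem, in which a martingale runs backward in time over the surface. Apart from the existence of one calibrated model, nothing is assumed on the marginals.

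In addition, we show that each backward control yields an explicit semi-static hedge for calls on local time, and that optimal controls yield optimal hedges. Finally, we let $a\to0$ and $b\to\infty$, and prove that the bounds converge to those of the full-marginal SEP. Thus, on every surface with a bounded and nondegenerate local volatility, the embedding bounds are the exact bounds over continuous models.

Several ideas come from earlier work. Potentials of the stopped process and time reversal are the tools of~\cite{CW,COT,RTT} for the Root embedding, and of Cox and Grass~\cite{CG} for the Root and Rost embeddings. Our control formula is a counterpart, under volatility bounds, of their optimal stopping formulas. Giving priority to a part of the mass is the principle behind the shadows of Beiglb\"ock and Juillet~\cite{BJ}, which Br\"uckerhoff and Huesmann~\cite{BH} relate to barrier embeddings. Mixtures of fast and slow regimes are used to build fake diffusions by Hobson~\cite{H13}, Jourdain and Zhou~\cite{JZ} and Beiglb\"ock et al.~\cite{BLPS}.

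The paper is organized as follows. Section~\ref{sec:form} sets up the problem. In Section~\ref{sec:main} we construct the extremal models and prove the formulas for the bounds. Section~\ref{sec:hedge} deals with the hedging of options on local time. In Section~\ref{sec:free} we remove the volatility bounds and apply the results to fake Brownian motion.

\section{Formulation of the Robust Pricing Problem}\label{sec:form}

\subsection{Calibrated Models with Uncertain Volatility}

Let $X$ be the canonical process on $C([0,T],\R)$, and fix $0<a<b<\infty$. For $x\in\R$, let $\Pc_x=\Pc_x(a,b)$ be the set of laws under which $X$ is a martingale with
\[
 X_0=x,\qquad d\qv{X}_t=v_t\,dt,\qquad a\le v_t\le b .
\]
This set is weakly compact, and weak convergence in $\Pc_x$ implies the convergence in law of $(X,\qv X)$. Local times are normalized by Tanaka's formula $d|X_t-x|=\sgn(X_t-x)\,dX_t+dL^x_t$. We set $\Hc:=L^2([0,T]\times\R)$ and use three classical facts. The first two hold for any martingale with law in $\Pc_x$, on any filtered space.
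\begin{itemize}
\item[(K1)] There is $C=C(a,b,T)$ such that $\E[\int_u^T|f(t,X_t)|\,dt\,|\,\Fc_u]\le C\|f\|_{\Hc}$ for all $u\le T$ and all Borel $f$. See Krylov~\cite[Theorem 2.3.4]{K}.
\item[(K2)] It\^o's formula holds for $w(t,X_t)$ if $w$ is continuous, $\partial_xw$ is bounded and $\partial_tw,\partial_{xx}w\in\Hc$. See~\cite[Theorem 2.10.1]{K}.
\item[(K3)] If $\sigma^2:[0,T]\times\R\to[a,b]$ is Borel, the equation $dX_t=\sigma(t,X_t)\,dW_t$ has a weak solution from every initial time and position, and it is unique in law. See Stroock and Varadhan~\cite[Exercise 7.3.3]{SV}.
\end{itemize}

The call prices of all strikes and maturities determine a family of marginals $\mu=(\mu_t)_{0\le t\le T}$. The calibrated models form the compact set
\[
 \Pc^\mu=\Pc^\mu(a,b):=\{\P\in\Pc_0:\ X_t\sim\mu_t\text{ for all }t\in[0,T]\}.
\]
The following assumption is in force throughout the paper.

\begin{assumption}\label{hyp}
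 $\Pc^\mu\neq\emptyset$.
\end{assumption}

Define
\[
 G(t,x):=\int|y-x|\,\mu_t(dy)-|x| .
\]
This function is bounded and continuous, and $G(t,x)=\E^\P[L^x_t]$ for $\P\in\Pc^\mu$. By (K1), $\mu_t(dx)\,dt=p(t,x)\,dx\,dt$ with $p\in\Hc$. With $\Sigma(t,x):=\E^\P[v_t\,|\,X_t=x]\in[a,b]$, the occupation formula gives
\begin{equation}\label{eq:dupire}
 \partial_tG=\Sigma\,p,\qquad \tfrac12\partial_{xx}G=p-\delta_0 .
\end{equation}
Hence $\Sigma p$ does not depend on $\P$, and $\Sigma$ is the local variance of Dupire. By (K3), every Borel local variance with values in $[a,b]$ generates a surface satisfying Assumption~\ref{hyp}.

We shall compare $\Pc^\mu$ with a larger class. A \emph{calibrated pair} $(M,\tau)$ consists of a continuous martingale $M$, bounded in $L^2$ and started at $0$, and of a nondecreasing family of finite stopping times $(\tau_t)_{t\le T}$ such that $M_{\tau_t}\sim\mu_t$. We take $M$ stopped at $\tau_T$, so that $\E\qv M_\infty=\int x^2d\mu_T$. With $\tau_t=t$, this covers all continuous martingales with marginals $\mu$, whatever their volatility. With $M$ a stopped Brownian motion, it covers all solutions to the full-marginal SEP.

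\subsection{Payoffs and Potentials}

We fix a statistic $A=A(M)$ of a continuous martingale $M$, of one of the following two types.
\begin{itemize}
\item[(I)] $A_t=\int L^x_t\,m(dx)$, where $m$ is a nonzero measure with $\sup_xm([x,x+1])<\infty$.
\item[(II)] $A_t=\max_{s\le t}h(M_s)$, where $h(x)=\max(x,-\gamma x)$ and $\gamma\ge0$.
\end{itemize}
Type (I) contains the local time ($m=\delta_0$), the realized variance ($m(dx)=dx$) and corridor variances. Type (II) covers lookback, one-touch and double no-touch options. Both types commute with time changes. Let $\rho_l:=\inf\{t:A_t>l\}$. For a Brownian motion started anywhere and a fixed $l>0$,
\begin{equation}\label{eq:rho}
 \rho_{l'}\longrightarrow\rho_l\quad\text{a.s. as }l'\to l .
\end{equation}
Indeed, by the strong Markov property, $A$ exceeds $l$ immediately after the first time at which $A\ge l$.

For a calibrated pair, $l>0$ and $x\in\R$, we define the \emph{potentials}
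\[
 u^+(t,l,x):=\E\int_0^{\tau_t}\1_{\{A_s>l\}}\,dL^x_s,\qquad
 u^-(t,l,x):=\E\int_0^{\tau_t}\1_{\{A_s\le l\}}\,dL^x_s .
\]
By Tanaka's formula,
\begin{equation}\label{eq:tanaka}
 u^++u^-=G,\qquad u^-(t,l,x)=\E|M_{\tau_t\wedge\rho_l}-x|-|x| .
\end{equation}
The potentials determine the prices. In case (I),
\begin{equation}\label{eq:priceI}
 \E[A_{\tau_t}]=\int G(t,x)\,m(dx)<\infty,\qquad
 \E[(A_{\tau_t}-l)^+]=\int u^+(t,l,x)\,m(dx).
\end{equation}
In case (II), we have $u^-(t,l,x)=2\E(M_{\tau_t\wedge\rho_l}-x)^+$ for $0<x<l$, and thus
\begin{equation}\label{eq:priceII}
 0\le\frac{u^-(t,l,x)}{2(l-x)}-\P(M_{\tau_t\wedge\rho_l}=l)\le\mu_t(]x,l[).
\end{equation}
The right-hand side tends to $0$ as $x\uparrow l$. If $\gamma>0$, the symmetric estimate holds at the barrier $-l/\gamma$. The probabilities of stopping at the barriers add up to $\P(A_{\tau_t}\ge l)$.

For $\P\in\Pc^\mu$ we write $u^\pm_\P$ for the potentials. Let $q^+(\cdot,l,\cdot)$ and $j^+(\cdot,l,\cdot)$ be the densities of
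\[
 \P(X_t\in dx,\,A_t>l)\,dt\qquad\text{and}\qquad \E^\P[v_t;\,X_t\in dx,\,A_t>l]\,dt ,
\]
and set $q^-:=p-q^+$ and $j^-:=\Sigma p-j^+$. Then $\partial_tu^\pm_\P=j^\pm$. In case (I), in the sense of distributions on $\{l>0\}$,
\begin{equation}\label{eq:q}
 q^+=\tfrac12\partial_{xx}u^+_\P-m\,\partial_lu^+_\P,\qquad
 q^-=\tfrac12\partial_{xx}u^-_\P-m\,\partial_lu^-_\P+\delta_0 .
\end{equation}
To see this, differentiate \eqref{eq:tanaka} twice in $x$, and note that for all test functions $\chi$ and $\varphi$,
\[
 \int\chi(l)\,\E[\varphi(X_{\rho_l});\rho_l<t]\,dl=\E\int_0^t\chi(A_s)\varphi(X_s)\,dA_s
 =\iint\chi(l)\,\varphi(x)\,u^-_\P(t,dl,x)\,m(dx).
\]
In case (II), \eqref{eq:q} holds with $m=0$ on $\{h(x)<l\}$, and $u^-_\P=0$ on $\{h(x)\ge l\}$.

\begin{lemma}\label{lem:cont}
 If $\P_n\to\P$ in $\Pc_x$ and $l>0$, then the law of $(X,\qv X,\rho_l\wedge T)$ under $\P_n$ converges to its law under $\P$.
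\end{lemma}

\begin{proof}
 In case (II), $A$ is a continuous functional of $X$. In case (I), let $m_n$ be the convolution of $m$ with a smooth probability density supported in $[-1/n,1/n]$. This is a bounded continuous function. Put $A^{(n)}:=\int_0^\cdot m_n(M_s)\,d\qv M_s$. By the Dambis--Dubins--Schwarz theorem and the joint continuity of Brownian local times,
 \begin{equation}\label{eq:An}
  \sup_t|A^{(n)}_t-A_t|\longrightarrow0\quad\text{in probability},
 \end{equation}
 uniformly over any family of continuous martingales started at $x$ with $\E\qv M_\infty$ bounded. Each $A^{(n)}$ is a continuous functional of $(X,\qv X)$. So in both cases $(X,\qv X,A)$ converges in law. By \eqref{eq:rho} and $v\ge a$, the map $A\mapsto\rho_l\wedge T$ is $\P$-a.s. continuous.
\end{proof}

\section{Solution of the Robust Pricing Problem}\label{sec:main}

\subsection{Extremal Models and the Nonlinear Dupire Equation}

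For $r\in\R$ and $\alpha\in[a,b]$, define the following functions of $(t,x)$:
\[
 J(r):=\min\{b\,r,\ a\,r+(\Sigma-a)p\},\qquad c(\alpha):=\frac{b-\alpha}{b-a}\,(\Sigma-a).
\]
Since $c$ is affine, we have
\begin{equation}\label{eq:J}
 J(r)=\min_{a\le\alpha\le b}\{\alpha r+c(\alpha)p\},
\end{equation}
and the minimum is attained at $a$ or at $b$. The function $J$ has a simple meaning. Suppose that, in a calibrated model, a part of the paths has density $q$ and contributes $j$ to the total $\Sigma p$. Then $j\le bq$ because $v\le b$ on this part, and $\Sigma p-j\ge a(p-q)$ because $v\ge a$ on its complement. Thus
\begin{equation}\label{eq:sub}
 j\le J(q).
\end{equation}
Our main result states that \eqref{eq:sub} can be saturated for all levels of $A$ at once, and that doing so is optimal.

\begin{theorem}\label{thm:main}
 There exist $\P^+,\P^-\in\Pc^\mu$ with the following properties, where $U^\pm:=u^\pm_{\P^\pm}$.
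 \begin{itemize}
 \item[\rm(i)] For all $\P\in\Pc^\mu$, we have $u^\pm_\P\le U^\pm$ everywhere. Consequently, for all $t\in[0,T]$,
 \begin{align*}
  \E^{\P^-}[F(A_t)]&\le\E^{\P}[F(A_t)]\le\E^{\P^+}[F(A_t)]&&\text{in case {\rm(I)}, for $F$ continuous and convex},\\
  \E^{\P^+}[F(A_t)]&\le\E^{\P}[F(A_t)]\le\E^{\P^-}[F(A_t)]&&\text{in case {\rm(II)}, for $F$ nondecreasing}.
 \end{align*}
 \item[\rm(ii)] For every $l>0$, the nonlinear Dupire equation
 \[
  \partial_tU^\pm=J(q^\pm),\qquad U^\pm|_{t=0}=0,
 \]
 holds a.e., where $q^\pm$ is obtained from $U^\pm$ by \eqref{eq:q}.
 \item[\rm(iii)] There are Borel functions $\psi^\pm:[0,T]\times\R\to[0,\infty]$ such that, $dt\otimes\P^\pm$-a.e.,
 \[
  v_t=b\ \text{ if }\ \pm\big(A_t-\psi^\pm(t,X_t)\big)>0,\qquad
  v_t=a\ \text{ if }\ \pm\big(A_t-\psi^\pm(t,X_t)\big)<0 .
 \]
 If $A$ is the local time or is of type {\rm(II)}, then $A_t\ne\psi^\pm(t,X_t)$ holds $dt\otimes\P^\pm$-a.e. In these cases $\P^\pm$ is a weak solution of an equation $dX_t=\sigma^\pm(t,X_t,A_t)\,dW_t$ whose coefficient takes only the values $\sqrt a$ and $\sqrt b$.
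 \end{itemize}
\end{theorem}

We next give a formula for $U^\pm$. Fix $(t,x)$. Let $Y$ be a martingale with law $\Q\in\Pc_x$, and write $d\qv Y_s=\alpha_s\,ds$. We think of $Y$ as running backward from maturity $t$. For a stopping time $\theta\le t$, set
\[
 \Cc(\theta):=\E\int_0^\theta\big(c(\alpha_s)\,p\big)(t-s,Y_s)\,ds,\qquad
 R^+(\theta):=\E[G(t-\theta,Y_\theta)],\qquad R^-(\theta):=\E|Y_\theta|-|x| .
\]
These three quantities are nonnegative, and they are finite by (K1). Applying (K2) to $G+|\cdot|$ and using \eqref{eq:dupire}, we get
\begin{equation}\label{eq:Gid}
 G(t,x)=\E\int_0^\theta\big((\Sigma-\alpha_s)\,p\big)(t-s,Y_s)\,ds+R^+(\theta)+R^-(\theta).
\end{equation}

\begin{theorem}\label{thm:control}
 For all $t\in[0,T]$, $l>0$ and $x\in\R$,
 \[
  U^\pm(t,l,x)=\min_{\Q\in\Pc_x}\big\{\Cc(\theta)+R^\pm(\theta)\big\},\qquad\text{where }\theta:=\rho_l(Y)\wedge t .
 \]
\end{theorem}

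\begin{remark}
 For the local time, $U^+(t,l,0)$ and $G(t,0)-U^-(t,l,0)$ are the largest and the smallest price of the call $(L^0_t-l)^+$. The continuum of calibration constraints has disappeared, and what remains is a control problem in the two state variables $(Y,L^0(Y))$.
\end{remark}

\begin{remark}
 The potentials are prices in their own right. For the maximum and $x<l$, we have $u^+_\P=2\E^\P[(x-X_t)^+;A_t>l]$. For the local time and $x>0$, we have $u^+_\P=2\E^\P[(X_t-x)^+;A_t>l]$. So $\P^\pm$ are also extremal for these knock-in options.
\end{remark}

\subsection{A Problem with Finitely Many Levels}

We first replace $A$ by a counting process, for which the problem can be solved by uniformly parabolic equations. Fix $N\ge1$ and bounded Borel functions $\kappa_0,\dots,\kappa_{N-1}:\R\to\R_+$, and set $\kappa_{-1}=\kappa_N=0$.

A \emph{level process} for a continuous martingale $M$ is an adapted counting process $K$ with $K_0=0$ and compensator $\int\kappa_{K_s}(M_s)\,d\qv M_s$. A \emph{countdown from $k$} for $Y$ is an adapted process $K'$ with $K'_0=k$ such that $k-K'$ is a counting process with compensator $\int\kappa_{K'_s-1}(Y_s)\,d\qv Y_s$. Both can be attached to any given martingale by means of independent exponential variables. Moreover, given Borel functions $\sigma_k^2$ with values in $[a,b]$, (K3) and concatenation at the jump times produce a pair $(X,K)$ with $d\qv X_t=\sigma^2_{K_t}(t,X_t)\,dt$, and likewise a pair $(Y,K')$. We call these \emph{switching diffusions}.

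Let $\Wc$ be the space of continuous $w\in\Hc$ with $\partial_tw,\partial_{xx}w\in\Hc$ and $w(0,\cdot)=0$. The next lemma uses the classical $L^2$ perturbation argument in dimension one.

\begin{lemma}\label{lem:pde}
 Let $\Phi(t,x,r)$ be Borel, with $\Phi(t,x,0)=0$ and with difference quotients in $r$ lying in $[a,b]$. Let $\kappa$ be bounded and Borel, and let $g\in\Hc$. Then the equation $\partial_tw=\Phi(\frac12\partial_{xx}w-\kappa w+g)$ has a unique solution in $\Wc$.
\end{lemma}

\begin{proof}
 Put $\bar c=(a+b)/2$. The map $w\mapsto f=\partial_tw-\frac{\bar c}2\partial_{xx}w$ is a bijection from $\Wc$ to $\Hc$. For the norm $\|f\|_\beta:=\|e^{-\beta t}f\|_\Hc$, Plancherel's theorem gives $\|\frac12\partial_{xx}w\|_\beta\le\|f\|_\beta/\bar c$ and $\|w\|_\beta\le\|f\|_\beta/\beta$. The equation says that $f$ is a fixed point of
 \[
  f\longmapsto\Phi\big(\tfrac12\partial_{xx}w-\kappa w+g\big)-\tfrac{\bar c}2\partial_{xx}w .
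 \]
 As $r\mapsto\Phi(r)-\bar c\,r$ is $\frac{b-a}2$-Lipschitz, this map has Lipschitz constant at most $\frac{b-a}{b+a}+\frac{b\|\kappa\|_\infty}\beta$. It is a contraction for $\beta$ large.
\end{proof}

Consider a calibrated pair with a level process. For $0\le k\le N$, let
\[
 w_k(t,x):=\E\int_0^{\tau_t}\1_{\{K_s\ge k\}}\,dL^x_s,\qquad j_k:=\partial_tw_k,
\]
and let $q_k$ be the density of $\P(M_{\tau_t}\in dx,\,K_{\tau_t}\ge k)\,dt$. In particular $w_0=G$. We write
\[
 (w_k^+,q_k^+,j_k^+):=(w_k,q_k,j_k),\qquad (w_k^-,q_k^-,j_k^-):=(G-w_k,\ p-q_k,\ \Sigma p-j_k).
\]

\begin{lemma}\label{lem:identity}
 For $1\le k\le N$, we have $w_k\in\Wc$, $0\le q_k\le p$, $0\le j_k\le\Sigma p$, and
 \begin{equation}\label{eq:qk}
  q_k=\tfrac12\partial_{xx}w_k+\kappa_{k-1}(w_{k-1}-w_k).
 \end{equation}
 Let $Y$ have its law in $\Pc_x(a',b')$ for some $0<a'<b'$, let $K'$ be a countdown from $k$, and let $\theta:=\inf\{s:K'_s=0\}\wedge t$. Then
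 \begin{equation}\label{eq:identity}
  w^\pm_k(t,x)=\E\int_0^\theta\big(j^\pm_{K'_s}-\alpha_s\,q^\pm_{K'_s}\big)(t-s,Y_s)\,ds+R^\pm(\theta).
 \end{equation}
\end{lemma}

\begin{proof}
 (i) Let $\zeta$ be the time at which $K$ reaches $k$. By Tanaka's formula,
 \[
  w_k(t,x)=\E\big[|M_{\tau_t}-x|-|M_{\tau_t\wedge\zeta}-x|\big].
 \]
 So $w_k$ is $2$-Lipschitz in $x$, and
 \[
  \tfrac12\partial_{xx}w_k=\P(M_{\tau_t}\in dx,\,\zeta\le\tau_t)-\P(M_\zeta\in dx,\,\zeta\le\tau_t).
 \]
 By the definition of the compensator and the occupation formula, the last measure has density $\kappa_{k-1}(w_{k-1}-w_k)$. This proves \eqref{eq:qk}. Both $w_k$ and $G-w_k$ are nonnegative and nondecreasing in $t$. Hence $w_k$ is continuous and $0\le j_k\le\Sigma p$. Since $p$ and $G$ belong to $\Hc$, we obtain $w_k\in\Wc$.

 (ii) Apply (K2) to $w_{K'_s}(t-s,Y_s)$ between the jumps of $K'$, and compensate the jumps. By \eqref{eq:qk}, the drift on $\{K'_s=i\}$, $i\ge1$, is
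 \[
  -\partial_tw_i+\alpha_s\big(\tfrac12\partial_{xx}w_i+\kappa_{i-1}(w_{i-1}-w_i)\big)=-j_i+\alpha_sq_i .
 \]
 The martingale terms have bounded integrands. At time $\theta$ the process equals $G(t-\theta,Y_\theta)$, because $w_0=G$ and all the functions vanish at time $0$. This gives \eqref{eq:identity} with the sign $+$. Subtracting it from \eqref{eq:Gid} gives the sign $-$.
\end{proof}

For a model in $\Pc^\mu$, the function $j_k$ is the density of $\E[v_t;X_t\in dx,K_t\ge k]\,dt$. Hence \eqref{eq:sub}, \eqref{eq:J} and \eqref{eq:identity} imply that, for every $Y$ with law in $\Pc_x$ and every countdown from $k$,
\begin{equation}\label{eq: weak}
 w_k^\pm(t,x)\le\Cc(\theta)+R^\pm(\theta).
\end{equation}

\begin{proposition}\label{prop:levels}
 For each sign, there is a martingale with law in $\Pc^\mu$ and a level process for it such that $j_k^\pm=J(q_k^\pm)$ for $1\le k\le N$. For this model and every $(t,k,x)$, some $(Y,K')$ achieves equality in \eqref{eq: weak}.
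\end{proposition}

\begin{proof}
 (i) Set $J^+(r):=J(r)$ and $J^-(r):=\Sigma p-J(p-r)$. Both have difference quotients in $[a,b]$, and $J^\pm(0)=0$, $J^\pm(p)=\Sigma p$. Starting from $\bar w_0:=G$ and $\bar q_0:=p$, use Lemma~\ref{lem:pde} to define successively $\bar w_1,\dots,\bar w_N\in\Wc$ by
 \begin{equation}\label{eq:scheme}
  \partial_t\bar w_k=J^\pm(\bar q_k),\qquad \bar q_k:=\tfrac12\partial_{xx}\bar w_k+\kappa_{k-1}(\bar w_{k-1}-\bar w_k).
 \end{equation}
 With $\bar w_{N+1}=\bar q_{N+1}=0$, the first equation holds for $0\le k\le N+1$. Choose Borel functions $\sigma_k^2$ with values in $[a,b]$ such that
 \[
  J^\pm(\bar q_k)-J^\pm(\bar q_{k+1})=\sigma_k^2\,(\bar q_k-\bar q_{k+1}),\qquad 0\le k\le N .
 \]
 Then $d_k:=\bar w_k-\bar w_{k+1}$ solves the linear system
 \begin{equation}\label{eq:linear}
  \partial_td_k=\sigma_k^2\Big(\tfrac12\partial_{xx}d_k+\1_{\{k=0\}}\delta_0+\kappa_{k-1}d_{k-1}-\kappa_kd_k\Big),\qquad 0\le k\le N,
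 \end{equation}
 in which the expression in parentheses belongs to $\Hc$.

 (ii) Let $(X,K)$ be the switching diffusion with coefficients $\sigma_k^2$ and $X_0=0$. It is calibrated to its own marginals, so Lemma~\ref{lem:identity} applies to it with its own $G$ and $p$. With $w_{N+1}=q_{N+1}=j_{N+1}=0$, it satisfies $j_k-j_{k+1}=\sigma_k^2(q_k-q_{k+1})$. Therefore the functions $w_k-w_{k+1}$ also solve \eqref{eq:linear}. The differences $e_k:=d_k-(w_k-w_{k+1})$ belong to $\Wc$, since the Dirac masses cancel, and they solve \eqref{eq:linear} without the term $\delta_0$. By induction on $k$ and the uniqueness in Lemma~\ref{lem:pde}, they all vanish. Hence $w_k=\bar w_k$ for all $k$. The case $k=0$ shows that $X$ has marginals $\mu$. The other cases give $j_k=J^\pm(q_k)$, which is the first claim.

 (iii) Let $(Y,K')$ be the switching diffusion whose variance rate in state $i$, at time $s\le t$ and position $y$, is a value $\alpha\in\{a,b\}$ attaining the minimum in \eqref{eq:J} for $J(q_i^\pm)(t-s,y)$. Then the integrand in \eqref{eq:identity} equals $c(\alpha_s)p$.
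\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:control}}

For $n\ge1$, we take $N=n^2$ and, for $0\le k<N$,
\[
 \kappa_k:=n\,m_n\quad\text{in case (I)},\qquad \kappa_k:=n^3\,\1_{\{h>(k+1)/n\}}\quad\text{in case (II)},
\]
where $m_n$ is as in the proof of Lemma~\ref{lem:cont}. Given $l>0$, we write $k_n:=\lceil nl\rceil$.

\begin{lemma}\label{lem:approx}
 Let $M^n$ be continuous martingales started at $x$, with $\sup_n\E\qv{M^n}_\infty<\infty$. Let $\zeta_n$ be the time at which a level process for $M^n$ reaches $k_n$, or the time at which a countdown from $k_n$ reaches $0$. Then, with $\rho_l=\rho_l(M^n)$,
 \[
  \qv{M^n}_{\zeta_n}-\qv{M^n}_{\rho_l}\longrightarrow0\quad\text{in probability}.
 \]
 Consequently $M^n_{\zeta_n\wedge\sigma_n}-M^n_{\rho_l\wedge\sigma_n}\to0$ in $L^1$ for any stopping times $\sigma_n$.
\end{lemma}

\begin{proof}
 Write $M^n=B^n_{\qv{M^n}}$ with $B^n$ a Brownian motion, and let $Z_s$ be the number of jumps of the level process, or of the countdown, up to time $s$.

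 In case (I), $Z/n-A^{(n)}$ stopped at $\zeta_n$ is a local martingale whose predictable quadratic variation is at most $A^{(n)}_\infty/n$. The variables $A^{(n)}_\infty$ are tight, so by Lenglart's inequality this local martingale tends to $0$ uniformly, in probability. In view of \eqref{eq:An}, we have $\rho_{l-\eps}\le\zeta_n\le\rho_{l+\eps}$ with probability tending to one, for each $\eps\in\,]0,l[$. We conclude by \eqref{eq:rho} applied to $B^n$.

 In case (II), one of the $k_n$ jumps has rate $n^3\1_{\{h>k_n/n\}}$, so $\zeta_n\ge\rho_l$. Each of them has at least this rate, so
 \[
  \E\int_0^{\zeta_n}\1_{\{h(M^n_s)>k_n/n\}}\,d\qv{M^n}_s\le k_n/n^3\longrightarrow0 .
 \]
 On the other hand, for $\eps>0$, the time spent by $B^n$ in $\{h>k_n/n\}$ between $\rho_l(B^n)$ and $\rho_l(B^n)+\eps$ converges in law to a positive variable. Thus $\qv{M^n}_{\zeta_n}\le\rho_l(B^n)+\eps$ with probability tending to one. As $\qv{M^n}_{\rho_l}=\rho_l(B^n)\wedge\qv{M^n}_\infty$, the claim follows.

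 The last assertion follows from the uniform continuity of $B^n$ on compact intervals and the $L^2$ bound on $\sup|M^n|$.
\end{proof}

In particular, by Tanaka's formula, along any sequence of calibrated pairs with level processes,
\begin{equation}\label{eq:wu}
 w^\pm_{k_n}(t,x)-u^\pm(t,l,x)\longrightarrow0 .
\end{equation}
We now fix a sign. Let $\P_n$ be the law of the model given by Proposition~\ref{prop:levels} for the $n$-th choice of rates. Along a subsequence, $\P_n$ converges to some $\P^\pm\in\Pc^\mu$. We split the rest of the proof into four steps.

\medskip\noindent\textsl{First step.} We prove Theorem~\ref{thm:control} and Theorem~\ref{thm:main}~(i). Fix $(t,l,x)$. Let $\P\in\Pc^\mu$ and $\Q\in\Pc_x$, and attach to them a level process and a countdown from $k_n$. By Lemma~\ref{lem:approx}, the time $\theta$ in \eqref{eq: weak} converges in probability to $\rho_l(Y)\wedge t$. By \eqref{eq:wu} and dominated convergence,
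\begin{equation}\label{eq:weak2}
 u^\pm_\P(t,l,x)\le\Cc(\theta)+R^\pm(\theta),\qquad\theta=\rho_l(Y)\wedge t .
\end{equation}
Next let $(Y^n,\theta_n)$ achieve equality in \eqref{eq: weak} for the $n$-th model, with $k=k_n$. By \eqref{eq:wu}, \eqref{eq:tanaka} and Lemma~\ref{lem:cont}, the left-hand side of this equality tends to $U^\pm(t,l,x)$. Along a further subsequence, the law of $Y^n$ converges to some $\Q\in\Pc_x$. By Lemmas~\ref{lem:cont} and~\ref{lem:approx}, $(Y^n,\qv{Y^n},\theta_n)$ converges in law to $(Y,\qv Y,\rho_l(Y)\wedge t)$ under $\Q$. Hence $R^\pm$ passes to the limit. So does
\[
 \Cc(\theta_n)=\E\int_0^{\theta_n}g(t-s,Y^n_s)\,\big(b\,ds-d\qv{Y^n}_s\big),\qquad g:=\frac{(\Sigma-a)p}{b-a}\in\Hc .
\]
Indeed, this is clear for $g$ continuous with compact support, and (K1) allows us to approximate $g$ by such functions uniformly in $n$. Thus \eqref{eq:weak2} is an equality for $(\P^\pm,\Q)$. This proves Theorem~\ref{thm:control} and the inequality $u^\pm_\P\le U^\pm$.

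Since $u^++u^-=G$, we get $u^+_{\P^-}\le u^+_\P\le u^+_{\P^+}$. In case (I), \eqref{eq:priceI} shows that the three laws of $A_t$ have the same mean and ordered call prices, so they are in convex order. In case (II), \eqref{eq:priceII} shows that $\P^+(A_t\ge l)\le\P(A_t\ge l)\le\P^-(A_t\ge l)$ for all $l>0$.

\medskip\noindent\textsl{Second step.} We prove (ii). The difficulty is that $J$ is nonlinear, while the densities are only known to converge weakly. We overcome it by a compensated compactness argument, based on the following identity.

Let $X$ have its law in $\Pc^\mu$ and let $\zeta$ be a stopping time. Let $q$ and $j$ be the densities of $\P(X_t\in dx,\zeta<t)\,dt$ and $\E[v_t;X_t\in dx,\zeta<t]\,dt$. Let $(X',\zeta')$ be an independent copy of $(X,\zeta)$, and put $\sigma:=(\zeta\vee\zeta')\wedge T$. Then
\begin{equation}\label{eq:collision}
 2\iint q\,j\,dx\,dt=\E\big[|X_T-X'_T|-|X_\sigma-X'_\sigma|\big].
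\end{equation}
Indeed, let $\chi_\eps$ be a symmetric mollifier, and apply It\^o's formula to $(|\cdot|*\chi_\eps)(X-X')$ on $[\sigma,T]$. The expected drift is
\[
 \E\int_\sigma^T\chi_\eps(X_t-X'_t)(v_t+v'_t)\,dt=2\iiint\chi_\eps(x-x')\,j(t,x)\,q(t,x')\,dx\,dx'\,dt .
\]
Since $q,j\in\Hc$, we may let $\eps\to0$.

Fix $l>0$. Write $(q^n,j^n)$ for $(q^\pm_{k_n},j^\pm_{k_n})$ in the $n$-th model, and $(q,j)$ for $(q^\pm,j^\pm)(\cdot,l,\cdot)$ under $\P^\pm$. By Lemmas~\ref{lem:cont} and~\ref{lem:approx}, $(X,\qv X,\zeta_n\wedge T)$ converges in law to $(X,\qv X,\rho_l\wedge T)$. Since $0\le q^n\le p$ and $0\le j^n\le bp$, it follows that $q^n\to q$ and $j^n\to j$ weakly in $\Hc$. The right-hand side of \eqref{eq:collision} also converges, so
\[
 \iint q^nj^n\longrightarrow\iint q\,j .
\]
For the sign $-$, we use here that $q^-j^-$ differs from $q^+j^+$ by terms that are affine in $(q^+,j^+)$. Now $j^n=J(q^n)$ implies
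\begin{align*}
 0&=\iint(bq^n-j^n)\big(aq^n+(\Sigma-a)p-j^n\big)\\
 &=\iint\Big(ab\,(q^n)^2+(j^n)^2-(a+b)\,q^nj^n+(bq^n-j^n)(\Sigma-a)p\Big).
\end{align*}
The integrals of the two squares are weakly lower semicontinuous, and the other terms converge. Therefore
\[
 \iint(bq-j)\big(aq+(\Sigma-a)p-j\big)\le0 .
\]
Both factors are nonnegative by \eqref{eq:sub}. So one of them vanishes at almost every point, that is, $j=J(q)$.

\medskip\noindent\textsl{Third step.} We construct the thresholds. Take the sign $+$. By the second step, for a.e. $(t,x)$ and all rational $l>0$, one of the following holds conditionally on $X_t=x$: either $v_t=b$ a.s. on $\{A_t>l\}$, or $v_t=a$ a.s. on $\{A_t\le l\}$. Let $\psi^+(t,x)$ be the infimum of the rational $l>0$ for which the first alternative holds. Then $v_t=b$ on $\{A_t>\psi^+\}$. The second alternative holds for all rational $l\in\,]0,\psi^+[$, so $v_t=a$ on $\{A_t<\psi^+\}$. For the sign $-$, the roles of $a$ and $b$ are exchanged.

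\medskip\noindent\textsl{Fourth step.} Let $A$ be the local time or of type (II), and write $\psi=\psi^\pm$. Almost surely, $A$ is constant in a neighborhood of Lebesgue-almost every time, because this is so for Brownian motion and $a\le v\le b$. Let $S$ be the countable set of values $l$ for which $\{\psi=l\}$ has positive Lebesgue measure. We have $A_u>0$ for $u>0$, and by \eqref{eq:rho} a given value $l>0$ is a.s. taken at one time at most. By Fubini's theorem, there is a countable dense set $D\subset[0,T]$ such that $\P^\pm(A_u\in S)=0$ for $u\in D$. Using (K1) conditionally on $\Fc_u$, we obtain
\[
 \E^{\P^\pm}\int_0^T\1_{\{A_t=\psi(t,X_t)\}}\,dt\le\sum_{u\in D}\E^{\P^\pm}\int_u^T\1_{\{\psi(t,X_t)=A_u\}}\,dt=0 .
\]
This completes the proof. \qed

\begin{remark}
 By Theorem~\ref{thm:control}, $U^\pm$ does not depend on the subsequence. Thus the system \eqref{eq:scheme} is a convergent approximation of the nonlinear Dupire equation. As $n\to\infty$, $\bar w_{k_n}(t,x)$ tends to $U^+(t,l,x)$ for the sign $+$, and to $G(t,x)-U^-(t,l,x)$ for the sign $-$.
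\end{remark}

\section{Robust Hedging of Options on Local Time}\label{sec:hedge}

In this section $A=L:=L^0$. A static position has a payoff of the form
\[
 H(X_T)+\int_0^T\lambda(t,X_t)\,dt ,
\]
where $H$ has linear growth and $\lambda$ is the sum of an element of $\Hc$ and of a function of linear growth. Its price is $\int H\,d\mu_T+\iint\lambda p$. A dynamic position is a bounded predictable process $\Delta$. The superhedging cost $\overline V(\xi)$ of a payoff $\xi$ is the infimum of the prices of the static positions that, together with some $\int_0^T\Delta_t\,dX_t$, dominate $\xi$ almost surely under every $\P\in\Pc_0$. The subhedging cost is $\underline V(\xi):=-\overline V(-\xi)$.

It is convenient to use also \emph{local variance swaps}, which pay $\int_0^T\varphi(t,X_t)\,d\qv X_t$ with $\varphi\in\Hc$. Their price $\iint\varphi\Sigma p$ is fixed by the surface, and we shall see that they can be replaced by static positions at an arbitrarily small cost.

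\subsection{Quasi-Sure Inequality}

Fix $l>0$ and a martingale $Y$ with law $\Q\in\Pc_0$. Let $\nu\in\Hc$ be the density of $\Q(Y_s\in dx)\,ds$. With $s=T-t$, define
\begin{align*}
 \varphi_+(t,x)&:=\nu(s,x)\,\E^\Q\Big[\frac{b-\alpha_s}{b-a}\,\1_{\{L_s(Y)\le l\}}\,\Big|\,Y_s=x\Big],\\
 \varphi_-(t,x)&:=\nu(s,x)\,\E^\Q\Big[\frac{\alpha_s-a}{b-a}\,\1_{\{L_s(Y)\le l\}}\,\Big|\,Y_s=x\Big].
\end{align*}
For $k\in\R$, with the convention $\rho_k=0$ for $k<0$, put
\[
 f(s,k,x):=\E^\Q|Y_{s\wedge\rho_k(Y)}-x|,\qquad
 \Delta_t:=\partial_xf(T-t,\,l-L_t,\,X_t)-\sgn(X_t).
\]

\begin{proposition}\label{prop:ineq}
 For all $\P\in\Pc_0$, we have $\P$-a.s.
 \begin{multline*}
  -\int_0^T\varphi_-(t,X_t)\,\big(b\,dt-d\qv X_t\big)\\
  \le\ L_T\wedge l-\E^\Q[L_T(Y)\wedge l]-\int_0^T\Delta_t\,dX_t\ \le\ \int_0^T\varphi_+(t,X_t)\,\big(d\qv X_t-a\,dt\big).
 \end{multline*}
\end{proposition}

\begin{proof}
 (i) Using a regular conditional law given $(s,Y_s)$, set
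 \[
  r(s,k,x):=\nu(s,x)\,\Q(L_s(Y)\le k\,|\,Y_s=x),\qquad
  i(s,k,x):=\nu(s,x)\,\E^\Q[\alpha_s\1_{\{L_s(Y)\le k\}}\,|\,Y_s=x].
 \]
 These functions are right-continuous in $k$, vanish for $k<0$, and are dominated by a multiple of $\nu$. We claim that
 \begin{equation}\label{eq:repl}
  L_T\wedge l=\E^\Q[L_T(Y)\wedge l]+\int_0^T\Delta_t\,dX_t+\int_0^T(v_t\,r-i)(T-t,\,l-L_t,\,X_t)\,dt .
 \end{equation}
 Since $Y_{\rho_k}=0$, we can write $f=f_1+\pi(s,k)|x|$, where $f_1:=\E^\Q[|Y_s-x|;L_s(Y)\le k]$ and $\pi:=\Q(L_s(Y)>k)$. By Tanaka's formula, $f(s,k,0)=\E^\Q[L_s(Y)\wedge k^+]$. Thus, in the sense of distributions,
 \[
  \partial_sf=i,\qquad\tfrac12\partial_{xx}f_1=r,\qquad\pi(s,k)-\partial_kf(s,k,0)=\1_{\{k<0\}} .
 \]
 Extend $Y$ beyond $T$ with $\alpha=a$. Mollify all these functions by averaging over $[s,s+\eta]\times[k,k+\eps]$ with a smooth product kernel, and denote the result by a tilde. The identities above are preserved. The function $\tilde f_1$ is smooth in $(s,k)$, and $\partial_{xx}\tilde f_1$ and its derivative in $k$ are dominated by an element of $\Hc$. Hence It\^o's formula applies to $\tilde f_1(T-t,l-L_t,X_t)$, by a further mollification in $x$ and (K1). We apply Tanaka's formula to the term $\tilde\pi\,|X_t|$. As $dL$ is carried by $\{X=0\}$, we get
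 \[
  d\tilde f=(v_t\,\tilde r-\tilde\imath)\,dt+\widetilde{\1}_{\{k<0\}}\,dL_t+\partial_x\tilde f\,dX_t\qquad\text{along }(T-t,\,l-L_t,\,X_t).
 \]
 Let $\eta\to0$ and then $\eps\to0$. In the first limit, $\sup_{k\le l}$ of the variation in $\tilde r$ and $\tilde\imath$ tends to $0$ in $\Hc$, because $\eps$ is fixed. In the second limit, these functions converge pointwise by right-continuity, with domination. So the $dt$ term converges by (K1). The integrand $\partial_xf=\E^\Q[\sgn(x-Y_{s\wedge\rho_k})]$ is bounded, and it is right-continuous in $(s,k)$ whenever $x\neq0$ and $x$ is not an atom of $Y_s$. So the stochastic integral converges too. Since $f(0,k,x)=|x|$, we arrive at
 \[
  |X_T|-f(T,l,0)=\int_0^T(v_t\,r-i)\,dt+(L_T-l)^++\int_0^T\partial_xf\,dX_t .
 \]
 Substituting $|X_T|=L_T+\int_0^T\sgn(X_t)\,dX_t$ gives \eqref{eq:repl}.

 (ii) For $v,\alpha\in[a,b]$, we have
 \begin{equation}\label{eq:elem}
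  v-\alpha=\frac{(v-a)(b-\alpha)}{b-a}-\frac{(b-v)(\alpha-a)}{b-a},
 \end{equation}
 and both fractions are nonnegative. Multiply by $\nu\1_{\{L_s(Y)\le k\}}$, with $\alpha=\alpha_s$, and condition on $Y_s=x$. For $k\le l$, this gives
 \[
  -(b-v)\,\varphi_-(t,x)\le(v\,r-i)(T-t,k,x)\le(v-a)\,\varphi_+(t,x).
 \]
 We conclude by \eqref{eq:repl}.
\end{proof}

\subsection{Optimality and Duality}

\begin{theorem}\label{thm:hedge}
 {\rm(i)} If $\Q$ attains $U^-(T,l,0)$ in Theorem~\ref{thm:control}, the upper inequality of Proposition~\ref{prop:ineq} is a superhedge of $L_T\wedge l$ with price $\E^{\P^-}[L_T\wedge l]$, and it is an equality $\P^-$-a.s. If $\Q$ attains $U^+(T,l,0)$, the lower inequality is a subhedge with price $\E^{\P^+}[L_T\wedge l]$, and it is an equality $\P^+$-a.s.

 {\rm(ii)} For every Lipschitz convex function $F$, there is no duality gap:
 \[
  \overline V(F(L_T))=\E^{\P^+}[F(L_T)],\qquad\underline V(F(L_T))=\E^{\P^-}[F(L_T)] .
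 \]
\end{theorem}

\begin{proof}
 (i) Take $(t,x)=(T,0)$ and $\theta=\rho_l(Y)\wedge T$, so that $R^-(\theta)=\E^\Q[L_T(Y)\wedge l]$. The superhedge costs
 \[
  R^-(\theta)+\iint(\Sigma-a)\varphi_+\,p=R^-(\theta)+\Cc(\theta).
 \]
 By \eqref{eq:elem} with $v=\Sigma$ and by \eqref{eq:Gid}, the subhedge costs
 \[
  R^-(\theta)-\iint(b-\Sigma)\varphi_-\,p=G(T,0)-R^+(\theta)-\Cc(\theta).
 \]
 For the stated choices of $\Q$, these numbers are $U^-(T,l,0)=\E^{\P^-}[L_T\wedge l]$ and $G(T,0)-U^+(T,l,0)=\E^{\P^+}[L_T\wedge l]$. An almost sure inequality between two variables with the same mean is an equality.

 (ii) Taking expectations gives $\overline V\ge\E^{\P^+}[F(L_T)]$ and $\underline V\le\E^{\P^-}[F(L_T)]$. For the converse, we first remove the local variance swaps. Given $\varphi\in\Hc$, take $\tilde\varphi$ smooth with compact support and put $\Phi(t,x):=\int|x-y|\,\tilde\varphi(t,y)\,dy$. Then
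 \[
  \int_0^T\tilde\varphi(t,X_t)\,d\qv X_t=\Phi(T,X_T)-\Phi(0,0)-\int_0^T\partial_t\Phi(t,X_t)\,dt-\int_0^T\partial_x\Phi(t,X_t)\,dX_t .
 \]
 The error made in replacing $\varphi$ by $\tilde\varphi$ is at most $b\int_0^T|\varphi-\tilde\varphi|(t,X_t)\,dt$. This is a static position of price at most $b\|\varphi-\tilde\varphi\|_\Hc\|p\|_\Hc$.

 Next, $L_T$ is replicated by a straddle and a dynamic position, and $(L_T-l)^+=L_T-L_T\wedge l$. Since $\P^\pm$ do not depend on $l$, part (i) yields the result for every convex piecewise linear $F$ with finitely many kinks. Finally, for $\eps>0$, any Lipschitz convex $F$ is within $\eps(1+L_T)$ of such a function, and this error is hedged at the price $\eps(1+G(T,0))$.
\end{proof}

\section{Sharp Bounds without Volatility Constraints}\label{sec:free}

\subsection{Continuous Models and Skorokhod Embeddings}

Suppose that Assumption~\ref{hyp} holds with constants $a_0<b_0$, so that $a_0\le\Sigma\le b_0$. It then holds for all $a\le a_0$ and $b\ge b_0$, and we write $\P^\pm_{a,b}$ and $U^\pm_{a,b}$ for the corresponding objects. With $\theta=\rho_l(Y)\wedge t$ as before, define
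\[
 \overline U{}^\pm(t,l,x):=\inf_\Q\Big\{\E\int_0^\theta(\Sigma p)(t-s,Y_s)\,ds+R^\pm(\theta)\Big\},
\]
where $\Q$ ranges over the union of the sets $\Pc_x(a,b)$. For the realized variance, $\overline U{}^-$ is the analogue of the optimal stopping value of~\cite{RTT}. The point of the next theorem is that the embedding bounds are approached by continuous models that are exactly calibrated.

\begin{theorem}\label{thm:free}
 Every calibrated pair satisfies $u^\pm\le\overline U{}^\pm$. There is a constant $C$ such that, for $a\le a_0/4$ and $b\ge4b_0$,
 \begin{equation}\label{eq:rate}
  0\le\overline U{}^\pm-U^\pm_{a,b}\le C\big(a+b^{-1/2}\big)\quad\text{everywhere}.
 \end{equation}
 Let $F$ be Lipschitz and convex in case {\rm(I)}. In case {\rm(II)}, let $F$ be Lipschitz and nondecreasing, or $F=\1_{[l,\infty[}$ with $l>0$. Then the supremum and the infimum of $\E[F(A_t)]$ over all continuous martingales with marginals $\mu$ coincide with those of $\E[F(A_{\tau_t})]$ over all calibrated pairs, and hence with the values of the full-marginal SEP. They are the limits of the two bounds in Theorem~\ref{thm:main}~{\rm(i)} as $a\to0$ and $b\to\infty$.
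\end{theorem}

\begin{proof}
 (i) In \eqref{eq:identity}, we have $j^\pm_k\le\Sigma p$ and $q^\pm_k\ge0$ for every calibrated pair. Letting $n\to\infty$ as in the proof of \eqref{eq:weak2}, we obtain $u^\pm\le\overline U{}^\pm$. In particular $U^\pm_{a,b}\le\overline U{}^\pm$.

 (ii) Let $\Q\in\Pc_x(a,b)$ attain $U^\pm_{a,b}(t,l,x)$, and put $I:=\E\int_0^\theta(\Sigma p)(t-s,Y_s)\,ds$. Then
 \[
  \overline U{}^\pm-U^\pm_{a,b}\le I-\Cc(\theta),\qquad\Cc(\theta)\le U^\pm_{a,b}\le\|G\|_\infty .
 \]
 We have
 \[
  \Sigma-c(\alpha)=a+\frac{\alpha-a}{b-a}(\Sigma-a)\le\frac a{a_0}\,\Sigma+\frac{b_0}b\,\alpha .
 \]
 Moreover $R^-(\theta)\le\sqrt{bT}$, so \eqref{eq:Gid} gives $\E\int_0^\theta\alpha_s\,p(t-s,Y_s)\,ds\le I+\|G\|_\infty+\sqrt{bT}$. Therefore
 \[
  I-\Cc(\theta)\le\Big(\frac a{a_0}+\frac{b_0}b\Big)I+\frac{b_0}b\big(\|G\|_\infty+\sqrt{bT}\big).
 \]
 The coefficient of $I$ on the right is at most $\frac12$. Hence $I$ is bounded independently of $(a,b,t,l,x)$, and \eqref{eq:rate} follows.

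 (iii) By (i) and (ii), every calibrated pair satisfies
 \[
  u^+_{\P^-_{a,b}}-\eps_{a,b}\le u^+\le u^+_{\P^+_{a,b}}+\eps_{a,b},\qquad\eps_{a,b}:=C\big(a+b^{-1/2}\big)\to0,
 \]
 and the two extreme potentials converge pointwise. In case (I), we conclude by \eqref{eq:priceI} and dominated convergence, since $0\le u^+\le G$ and $F''$ is a finite measure. In case (II), the error in \eqref{eq:priceII} does not depend on the pair. Letting first $(a,b)\to(0,\infty)$ and then $x$ tend to the barriers, we obtain the claim for $F=\1_{[l,\infty[}$. For Lipschitz $F$ we integrate in $l$, with the domination $\P(A_{\tau_t}\ge l)\le C'/l^2$ given by Doob's inequality.
\end{proof}

\subsection{Fake Brownian Motion}

A fake Brownian motion is a martingale with marginals $N(0,t)$ that is not a Brownian motion. Continuous examples were given by Albin~\cite{A08}, Oleszkiewicz~\cite{O08} and in~\cite{JZ,BLPS}. The example of~\cite{CGH} has an optimality property for the local time, but it is a pure jump process. Our results give continuous examples that are optimal.

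\begin{corollary}
 Let $a<1<b$. There are two continuous fake Brownian motions on $[0,T]$ of the form $dX_t=\sigma^\pm(t,X_t,L^0_t)\,dW_t$, with $(\sigma^\pm)^2\in\{a,b\}$, such that for every $t$ their local times $L^0_t$ are the largest and the smallest in convex order among all martingales in $\Pc_0$ with marginals $N(0,t)$.

 As $a\to0$ and $b\to\infty$, the price of $F(L^0_T)$ in the first model, for $F$ Lipschitz and convex, tends to the upper bound of Vallois for the single marginal $N(0,T)$.
\end{corollary}

\begin{proof}
 Here $\Sigma=1$, and the first part is Theorem~\ref{thm:main}. The processes are not Brownian because $v\neq1$. By~\cite[Section 5]{CGH}, the stopping times of Vallois~\cite{V83} for the laws $N(0,t)$ are nondecreasing in $t$, so they define a calibrated pair. By~\cite{V92}, the last of them maximizes $\E[F(L^0_\tau)]$ over all uniformly integrable embeddings of $N(0,T)$. Hence the supremum over calibrated pairs is the bound of Vallois, and Theorem~\ref{thm:free} applies.
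\end{proof}

Thus, for continuous models, knowing that all the intermediate smiles are Gaussian does not lower the one-maturity upper bound, although this bound is reached in~\cite{CGH} by a process with jumps.

\section{Conclusions}

We have solved the robust pricing problem for options on local time, realized variance and maximum when the whole volatility surface is known and the volatility is bounded above and below. The extremal models switch between the two volatility levels at a threshold of the path statistic. Their prices satisfy a nonlinear Dupire equation and are given by a backward control problem, which also provides the optimal hedges for the local time. Letting the two levels degenerate shows that the full-marginal embedding bounds are sharp for continuous models.

Some questions remain. We have not proved that the extremal models are unique in law, and we have written the hedges only for the local time. It would also be of interest to treat volatility bounds that degenerate with the price, as in the Black--Scholes scale, and statistics that are not monotone in time, such as the running average.

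\end{document}
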